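\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}
\title[Convergence Sets and Polynomial Hulls]
{On Convergence Sets and Polynomial Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convergence set of a divergent formal power series in $n$ variables
consists of the lines through the origin on which the series converges.
Ma and Neelon showed that any countable union of closed complete pluripolar
subsets of $\PP^{n-1}$ arises in this way, and they proved an affine
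counterpart for series with polynomial coefficients. We deduce both theorems
from one short argument, which reads the series off the polynomial hull of a
single compact set.
\end{abstract}

\maketitle

\section{Introduction}

A formal power series $F\in\CC[[x_1,\dots,x_n]]$ and a point $x\in\CC^n$
determine a series $F_x(t):=F(tx)$ in one variable. We call a series
convergent if it converges absolutely near the origin, and divergent
otherwise. By a theorem of Hartogs \cite{Ha}, $F$ is convergent as soon as
every $F_x$ is. When $F$ is divergent, the directions $[x]\in\PP^{n-1}$ for
which $F_x$ converges make up its convergence set (see Abhyankar and Moh
\cite{AM}), and one would like to know which sets can occur. For $n=2$, the
work of P.~Lelong \cite{Le}, completed by A.~Sathaye \cite{Sa}, shows that
these are the $F_\sigma$ polar sets. J.~Rib\'on \cite{Ri} found the same
answer for series $\sum_k P_k(s)t^k$ with $s\in\CC$ and $\deg P_k\le k$. In
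higher dimensions, N.~Levenberg and R.E.~Molzon \cite{LM} realized the compact
complete pluripolar subsets of affine space as convergence sets. D.~Ma and
T.S.~Neelon \cite{MN} then realized all countable unions of closed complete
pluripolar sets, affine or projective, and J.~Chen and Ma \cite{CM} extended
this to countable unions of pluripolar hulls of compact pluripolar sets.

In this paper we give a short proof of the two main theorems of Ma and Neelon
\cite[Theorems 4.5 and 5.15]{MN}. Their proof obtains defining functions of
logarithmic growth from a theorem of A.~Sadullaev, smooths and homogenizes
them, and applies an approximation theorem of Siciak \cite[Prop.~2.10]{Si} to
establish a quantitative property called $J$-completeness. A double sequence
of polynomials obeying three estimates is then constructed, and the projective
case requires in addition an exhaustion of $\PP^{n-1}$ by compact sets that
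miss a hyperplane. The proof in \cite{CM} adapts this construction by means of
relative extremal functions.

We place the cone over the $j$-th given set in the ball of radius $1/j$. The
union $X$ of these truncated cones is compact, and outside any neighborhood of
the origin only finitely many of them are present. This makes it easy to see
that passing to the polynomial hull of $X$ adds no new directions. The series
is then obtained by listing polynomials bounded by $1$ on $X$. No growth
condition, smoothing, extremal function or $J$-completeness is needed. Apart
from basic properties of plurisubharmonic functions, we use only the textbook
theorem that holomorphic and plurisubharmonic hulls agree, in the case of a
ball. It takes the place of Siciak's theorem as the link between
plurisubharmonic functions and polynomials.

The main results are Theorems \ref{affine} and \ref{projective}; both are
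special cases of Proposition~\ref{cones}. The listing of polynomials in
Lemma~\ref{series} is a device of \cite[Theorem 5.6]{LM}, also used in
\cite[Theorem 4.3]{MN}. Harvey and Lawson \cite[\S5]{HL} study a compact
subset of projective space through the polynomial hull of its lift to the unit
sphere; our point is that lifts of shrinking radii accommodate a countable
union. Cutting off a small multiple of a plurisubharmonic function by a
maximum is a standard technique, which appears, for example, in Sadullaev's
argument \cite[Theorem 3.8]{MN}.

\section{Polynomial Hulls of Circled Sets}

Let $X$ be a non-empty compact set in $\CC^N$. Write $|g|_X=\max_X|g|$, and
let
$$\widehat X=\{y\in\CC^N: |P(y)|\le |P|_X \text{ for every polynomial } P\}$$
be the polynomial hull of $X$. It lies in the convex hull of $X$. We call $X$
circled if $e^{i\theta}X=X$ for all real $\theta$.

The following classical theorem is \cite[Theorem 4.3.4]{Ho}.

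\begin{Theorem}\label{hull}
Let $X$ be a compact subset of a pseudoconvex open set $D\subset\CC^N$, and
let $y\in D$. If $|g(y)|\le|g|_X$ for every holomorphic function $g$ on $D$,
then $v(y)\le\sup_X v$ for every plurisubharmonic function $v$ on $D$.
\end{Theorem}

We shall take $D$ to be a ball. Holomorphic functions on $D$ are then locally
uniform limits of polynomials, so the hypothesis holds at every
$y\in\widehat X$.

\begin{Lemma}\label{series}
For each non-empty compact circled set $X\subset\CC^N$ there is a formal power
series $F$ in $N$ variables such that

{\rm (i)} if $x\in X$, then $F_x$ converges;

{\rm (ii)} if $F_x$ converges, then $\lambda x\in\widehat X$ for some
$\lambda>0$.
\end{Lemma}

\begin{proof}
List as $p_1,p_2,\dots$ the non-constant homogeneous polynomials $p$ that have
coefficients in $\QQ+i\QQ$ and satisfy $|p|_X\le1$. Take positive integers
$r_\nu$ for which the degrees $d_\nu=r_\nu\deg p_\nu$ increase strictly, and
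put $F=\sum_\nu p_\nu^{r_\nu}$. Then
$$F_x(t)=\sum_{\nu=1}^\infty p_\nu(x)^{r_\nu}t^{d_\nu}.$$
For $x\in X$ the coefficients are bounded by $1$, which gives (i).

Suppose that $F_x$ converges. For a small $\lambda>0$ all terms of
$F_x(\lambda)$ have modulus at most $1$; that is, $y=\lambda x$ satisfies
$|p_\nu(y)|\le1$ for all $\nu$. It follows that $|p(y)|\le|p|_X$ for every
homogeneous polynomial $p$. Indeed, otherwise we could scale $p$ so that
$|p|_X<1<|p(y)|$, and a small change of its coefficients would give a $p_\nu$
with $|p_\nu(y)|>1$.

The passage to an arbitrary polynomial $P$, of degree $d$, is classical
(cf.~\cite[Prop.~5.4]{HL}). Since $X$ is circled, each homogeneous part
$\frac1{2\pi}\int_0^{2\pi}P(e^{i\theta}z)e^{-ik\theta}\,d\theta$ of $P$ is
bounded by $|P|_X$ on $X$, hence also at $y$. Thus $|P(y)|\le(d+1)|P|_X$.
Applied to $P^l$, this gives $|P(y)|\le(ld+1)^{1/l}|P|_X$. Letting
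$l\to\infty$, we conclude that $y\in\widehat X$.
\end{proof}

\section{Countable Unions of Pluripolar Cones}

By a cone we mean a subset of $\CC^N$ that is invariant under multiplication
by non-zero complex numbers. For example, the set of $x$ for which $F_x$
converges is a cone, because $F_{\lambda x}(t)=F_x(\lambda t)$.

\begin{Proposition}\label{cones}
Let $V$ be a proper complex linear subspace of $\CC^N$, and let
$\Omega=\CC^N\setminus V$. Let $u_1,u_2,\dots$ be plurisubharmonic functions
on $\Omega$ such that each $C_j=\{x\in\Omega: u_j(x)=-\infty\}$ is a cone and
is closed in $\Omega$. Then there is a formal power series $F$ with
$$\{x\in\Omega: F_x\text{ converges}\}=\bigcup_{j=1}^\infty C_j.$$
\end{Proposition}

\begin{proof}
Put $C=\bigcup_j C_j$ and
$$X=\bigcup_{j=1}^\infty X_j,\qquad X_j=\{x\in V\cup C_j: |x|\le 1/j\}.$$
The sets $X_j$ are compact and circled, contain $0$, and shrink to $0$. Hence
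$X$ is compact and circled, and $\widehat X$ lies in the ball $D=\{|x|<2\}$.
We claim that
\begin{equation}\label{claim}
\widehat X\cap\Omega\subset C.
\end{equation}

Let $y\in D\cap\Omega$ with $y\notin C$. Denote by $\rho(x)$ the distance from
$x$ to $V$; this function is convex, hence plurisubharmonic. Choose a positive
integer $m$ with $\delta:=1/m<\rho(y)$. Let $u=u_1+\cdots+u_m-c$, where the
constant $c$ is so large that $u\le0$ on the compact subset
$\{x\in\overline D:\rho(x)\ge\delta/2\}$ of $\Omega$. Since $u(y)$ is finite,
$\rho(y)+\eps u(y)>\delta$ for some $\eps>0$. For $x\in D$, set
$$v(x)=\begin{cases}
\max(\rho(x)+\eps u(x),\,\delta), & \text{if } \rho(x)>\delta/2,\\
\delta, & \text{if } \rho(x)<\delta.
\end{cases}$$
The two formulas agree where both apply, because $u\le0$ there. Each is
plurisubharmonic on an open set, so $v$ is plurisubharmonic on $D$.

If $x\in X_j$ and $\rho(x)\ge\delta$, then $1/m\le\rho(x)\le|x|\le1/j$; thus
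$j\le m$ and $x\in C_j$, so that $u(x)=-\infty$. Therefore $v=\delta$ on all
of $X$, whereas $v(y)>\delta$. By Theorem~\ref{hull}, $y\notin\widehat X$.
This proves (\ref{claim}).

Now let $F$ be the series that Lemma~\ref{series} assigns to $X$. If $x\in C$,
then a positive multiple of $x$ lies in $X$, so $F_x$ converges. Conversely,
if $x\in\Omega$ and $F_x$ converges, then a positive multiple of $x$ lies in
$\widehat X\cap\Omega$, so $x\in C$ by (\ref{claim}).
\end{proof}

\section{Affine Convergence Sets}

A set in $\CC^n$ is called complete pluripolar if it equals $\{w=-\infty\}$
for a plurisubharmonic function $w\not\equiv-\infty$ on $\CC^n$. Such a set
has Lebesgue measure zero, as $w$ is locally integrable.

\begin{Definition}
Let $f(s,t)=\sum_kP_k(s)t^k$, where $P_k$ is a polynomial on $\CC^n$ of degree
at most $k$. Denote by $\Conv(f)$ the set of $s\in\CC^n$ for which
$f(s,\cdot)$ converges. If $\Conv(f)\ne\CC^n$, we call $f$ divergent and
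$\Conv(f)$ a convergence set in $\CC^n$.
\end{Definition}

\begin{Theorem}[Ma--Neelon]\label{affine}
If $E_1,E_2,\dots$ are closed complete pluripolar sets in $\CC^n$, then
$E=\bigcup_jE_j$ is a convergence set in $\CC^n$.
\end{Theorem}

\begin{proof}
Write $E_j=\{w_j=-\infty\}$ with $w_j$ plurisubharmonic on $\CC^n$. Apply
Proposition~\ref{cones} in $\CC\times\CC^n$, with coordinates $(x_0,x)$, to
$$V=\{x_0=0\},\qquad u_j(x_0,x)=w_j(x/x_0).$$
Here $C_j=\{(x_0,x): x_0\neq0,\ x/x_0\in E_j\}$ is a cone, closed in $\Omega$.
We obtain a series $F=\sum_kQ_k$, with $Q_k$ homogeneous of degree $k$, such
that
$$f(s,t):=F_{(1,s)}(t)=\sum_kQ_k(1,s)t^k$$
converges in $t$ exactly when $s\in E$. Each $Q_k(1,s)$ has degree at most
$k$, and $E\ne\CC^n$ because $E$ has measure zero.
\end{proof}

\begin{Corollary}[Rib\'on]
Each $F_\sigma$ polar subset of $\CC$ is a convergence set.
\end{Corollary}

\begin{proof}
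Closed polar subsets of $\CC$ are complete polar, by Deny's theorem \cite{De}.
\end{proof}

\section{Projective Convergence Sets}

As in \cite{MN}, a set in $\PP^{n-1}$ is called complete pluripolar if it
equals $\{[x]:h(x)=0\}$ for a plurisubharmonic function $h\not\equiv0$ on
$\CC^n$ with $h(\lambda x)=|\lambda|h(x)$ for all $\lambda\in\CC$ and
$x\in\CC^n$.

It is well known that such an $h$ is nonnegative and that $\log h$ is
plurisubharmonic. The first fact is the sub-mean value inequality at $0$. For
the second, suppose that $g$ is a polynomial and
$\log h\le\operatorname{Re}g$ on the boundary of a disc in a complex line. The
maximum principle for the plurisubharmonic function
$h(e^{-g(x)}x)=|e^{-g(x)}|h(x)$ gives the same inequality on the disc, and
this property characterizes subharmonicity on the line.

\begin{Definition}
A convergence set in $\PP^{n-1}$ is a set of the form
$\Conv_p(F)=\{[x]\in\PP^{n-1}:F_x\text{ converges}\}$, where $F$ is a
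divergent formal power series in $n$ variables.
\end{Definition}

\begin{Theorem}[Ma--Neelon]\label{projective}
If $E_1,E_2,\dots$ are closed complete pluripolar sets in $\PP^{n-1}$, then
$E=\bigcup_jE_j$ is a convergence set in $\PP^{n-1}$.
\end{Theorem}

\begin{proof}
Write $E_j=\{[x]:h_j(x)=0\}$ as above. Proposition~\ref{cones}, with $V=\{0\}$
and $u_j=\log h_j$, gives a series $F$ such that $F_x$ converges, for
$x\neq0$, exactly when $[x]\in E$. The sets $\{u_j=-\infty\}$ have measure
zero in $\CC^n$, so some $F_x$ diverges. Hence $F$ is divergent.
\end{proof}

\begin{Corollary}
The union of a sequence of proper algebraic subvarieties of $\PP^{n-1}$ is a
convergence set.
\end{Corollary}

\begin{proof}
The variety defined by non-constant homogeneous polynomials $g_1,\dots,g_l$ is
the zero set of $h=\sum_i|g_i|^{1/\deg g_i}$.
\end{proof}

\begin{Remark}
In the proof of Proposition~\ref{cones} the functions $u_j$ enter only after
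$y$ has been fixed. They may therefore depend on $y$, provided that
$u_j=-\infty$ on $C_j$ and $u_j(y)>-\infty$. Now let $K_1,K_2,\dots$ be compact
pluripolar sets in $\PP^{n-1}$, and let $K_i^*$ be the pluripolar hull of
$K_i$, that is, the set of points common to all complete pluripolar sets
containing $K_i$. Chen and Ma \cite{CM} showed that each $K_i^*$ is a countable
union of closed sets. Granting this, and taking the cones over those closed
sets as the $C_j$, we also recover their theorem that $\bigcup_iK_i^*$ is a
convergence set.
\end{Remark}

\end{document}
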